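\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\begin{document}

\title[Hopf domains outside division rings]
{Hopf algebras without zero divisors which do not embed in division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a basis, and the leading terms of products, in a family of Hopf
algebras defined by weighted graphs. This yields two kinds of Hopf algebras,
over any field, which have no zero divisors but do not embed in any division
ring. The first are the {\em quantum automorphism algebras} of multi-matrix
algebras such as $M_2\times M_2$ with its trace. These are finitely presented
and involutory, and over $\mathbb C$ they are group algebras of unimodular
discrete quantum groups. The second has the same monoidal category of
comodules as the coordinate ring of $GL_4$, and it does not even embed in a
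noetherian ring.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A {\em domain} is a non-zero ring without zero divisors. Every subring of a
division ring is a domain, and Mal'cev \cite{Mal37} showed that the converse
fails. The {\em embedding problem} for a class of rings asks whether the
converse holds within that class. For group rings this is Problem 1.5 of the
Kourovka Notebook \cite{Kou}. We consider it for {\em Hopf domains}, meaning
Hopf algebras over a field whose underlying ring is a domain.

The answer is positive in many cases. The group algebra of an ordered group
embeds in a division ring \cite{Mal48,Neu}. In characteristic zero, so does the
group algebra of any locally indicable group \cite{JL}. The same holds for all
enveloping algebras of Lie algebras \cite{Cohn}. A domain which is noetherian,
or of subexponential growth, satisfies the Ore condition (see \cite{MR,Jat}),
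and this takes care of the Drinfeld--Jimbo quantum groups.

On the negative side, the closest examples that we know of are the
{\em Hopf--Galois objects} of \cite{Bi03}. They can be generated by the entries
of an invertible matrix which is not square, and then they admit no
homomorphism to a division ring. This obstruction is never available for a Hopf
algebra, whose counit is a homomorphism to a field. We are not aware of any
earlier example of a Hopf domain which fails to embed.

In this note we answer the embedding problem for Hopf domains in the negative,
over every field $k$.
\begin{itemize}
\item[{---}]
Let $H$ be the {\em quantum automorphism algebra} \cite{Wang,Ban} of
$M_n(k)^m$ with its trace, where $m,n\geq 2$. It is a finitely presented
involutory Hopf algebra, cosemisimple in characteristic zero. For
$k=\mathbb C$ it is the Hopf $*$-algebra of a compact quantum group of Kac
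type. We prove that $H$ is a domain and that it does not embed in any division
ring. Both conclusions extend to blocks of different sizes and to non-tracial
functionals, as long as no block is $1\times 1$ (Sections \ref{sec:star-order}
and \ref{sec:idempotents}).

The wreath product of such an $H$ with $\mathbb Z$ is a finitely generated
involutory Hopf domain which does not embed in any ring of finite Goldie
dimension (Section \ref{sec:wreath}).
\item[{---}]
There is a Hopf domain whose category of comodules is monoidally equivalent to
that of the commutative Hopf domain $\mathcal O(GL_4)$, and which does not
embed in any left or right noetherian ring (Section \ref{sec:identity}). So,
even among Hopf domains, the comodule category does not determine whether an
embedding exists.
\end{itemize}
None of these Hopf algebras is a group algebra, and we make no claim about the
problem for group rings.

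In each example a short matrix computation excludes the embedding. For the
first one it uses too many orthogonal idempotents in a matrix ring, in the
spirit of the universal constructions in \cite{Ber74}. The main task is to show
that there are no zero divisors. For this we realize the Hopf algebras inside a
family of path algebras with relations, one for each pair of {\em weighted
graphs}.

That family is not new. Weighted graphs of this kind classify module categories
of quantum $SL_2$ \cite{EO,DY}, and the resulting algebras are variants of the
face algebras of \cite{Hay}; see also \cite{DT}. For graphs with one vertex they
are the algebras of \cite{DVL,Bi03}, and our basis extends the one found by the
Diamond Lemma in \cite{Bi03}. What we add is a degree with values in an ordered
group, for which every defining relation has exactly two terms of top degree.
The classical argument for group algebras of ordered groups can then be
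applied.

\section{The general construction}

Throughout, $k$ is an arbitrary field. Algebras and tensor products are taken
over $k$. The source and the target of an arrow $p$ are denoted by $s(p)$ and
$t(p)$, and paths are written from left to right.

\subsection{Absolute domains and ordered groups} \label{sec:absolute}
We call an algebra $R$ an {\em absolute domain} if $D\otimes R$ is a domain for
every algebra $D$ which is a domain. Such an $R$ is itself a domain. The class
of absolute domains is closed under subalgebras, opposite algebras, tensor
products and directed unions.

By an {\em ordered group} we mean a group with a total order which is invariant
under multiplication on both sides. A direct product of two ordered groups will
always carry the lexicographic order. Any free product of ordered groups can be
ordered \cite{Vin}. We use this only for the free product $\mathbb Z^2\ast \Phi$
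with a free group $\Phi$.

Suppose that a non-zero algebra $R$ has a basis $\mathcal N$, and that $\deg$ is
an injective map from $\mathcal N$ to an ordered group. Suppose further that
for all $U,U'\in \mathcal N$,
\begin{equation} \label{eq:leading}
UU'=cN+(\textrm{a linear combination of basis elements of degree}<\deg N),
\end{equation}
where $c\in k^\times$, $N\in \mathcal N$ and $\deg N=\deg U\deg U'$. Let $D$ be
a domain. Take two non-zero elements of $D\otimes R$, and let $d\otimes U$ and
$d'\otimes U'$ be their terms of highest degree. Any other pair of terms has a
product of degrees strictly smaller than $\deg U\deg U'$. So the coefficient of
$N$ in the product of the two elements is $cdd'\neq 0$. Hence {\em $R$ is an
absolute domain}.

\subsection{The algebra $B(\Gamma,\Gamma')$ associated to two weighted graphs}
\label{sec:B}
Fix a set $I$, whose elements are called {\em types}, an involution
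$c\mapsto \bar c$ of $I$, and a map $d:I\to k$. A {\em weighted graph} $\Gamma$
consists of the following data.
\begin{itemize}
\item[{---}] A finite quiver, with a type assigned to each vertex. An arrow
starting at a vertex of type $c$ must end at a vertex of type $\bar c$.
\item[{---}] An involution $p\mapsto \bar p$ of the set of arrows with
$s(\bar p)=t(p)$.
\item[{---}] Scalars $f_p\in k^\times$, one for each arrow, such that for each
vertex $x$, of type $c$,
\begin{equation} \label{eq:balance}
\sum_{s(p)=x} f_p/f_{\bar p}=d(c).
\end{equation}
\end{itemize}

Let $\Gamma$ and $\Gamma'$ be weighted graphs. Primed letters will refer to
$\Gamma'$, and $\bar p'$ stands for the reverse of $p'$. Consider the quiver
with a vertex $e_{x,x'}$ for each pair of vertices of the same type, and with an
arrow
$$
w_{p,p'}:e_{s(p),s(p')}\to e_{t(p),t(p')}
$$
for each pair of arrows whose sources have the same type. Its paths
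$w_{\pi,\pi'}$ are labelled by the pairs of paths of equal length whose sources
have the same type.

We define $B(\Gamma,\Gamma')$ as the quotient of the path algebra of this quiver
by the ideal generated by the elements
\begin{align}
\rho(x;p',r')&=\sum_{s(p)=x} f_p\, w_{p,p'}w_{\bar p,r'}
-\delta_{r',\bar p'}\,f_{p'}\,e_{x,s(p')}, \label{eq:rho}\\
\lambda(p,r;x')&=\sum_{s(p')=x'} f_{\bar p'}^{-1}\, w_{p,p'}w_{r,\bar p'}
-\delta_{r,\bar p}\,f_{\bar p}^{-1}\,e_{s(p),x'}. \label{eq:lambda}
\end{align}
In \eqref{eq:rho}, $p'r'$ is any path of length two whose source has the type of
$x$. In \eqref{eq:lambda}, $pr$ is any path of length two whose source has the
type of $x'$. From now on, sums are understood to run over those indices for
which the symbols are defined.

\subsection{The structure maps} \label{sec:maps}
The {\bf comultiplication} is the multiplicative linear map
$\Delta:B(\Gamma,\Gamma'')\to B(\Gamma,\Gamma')\otimes B(\Gamma',\Gamma'')$ given
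by
$$
\Delta(e_{x,x''})=\sum_{x'}e_{x,x'}\otimes e_{x',x''},\qquad
\Delta(w_{p,p''})=\sum_{p'}w_{p,p'}\otimes w_{p',p''}.
$$
It respects \eqref{eq:rho}. Indeed, using \eqref{eq:rho} in the first tensor
factor and then in the second one,
\begin{align*}
\sum_{s(p)=x}\sum_{p',r'} f_p\, w_{p,p'}w_{\bar p,r'}\otimes w_{p',p''}w_{r',r''}
&=\sum_{p'} f_{p'}\,e_{x,s(p')}\otimes w_{p',p''}w_{\bar p',r''}\\
&=\delta_{r'',\bar p''}\,f_{p''}\,\Delta(e_{x,s(p'')}).
\end{align*}
For \eqref{eq:lambda} one treats the two factors in the opposite order.

The {\bf counit} $\varepsilon$ is the homomorphism from $B(\Gamma,\Gamma)$ to the
algebra of matrices indexed by the vertices of $\Gamma$ which is given, in terms
of the matrix units $\mathsf e_{x,y}$, by
$$
\varepsilon(e_{x,x'})=\delta_{x,x'}\,\mathsf e_{x,x},\qquad
\varepsilon(w_{p,p'})=\delta_{p,p'}\,\mathsf e_{s(p),t(p)}.
$$
Substitution shows that it vanishes on \eqref{eq:rho} and \eqref{eq:lambda}.

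The {\bf antipode} is the anti-homomorphism
$S:B(\Gamma,\Gamma')\to B(\Gamma',\Gamma)$ given by
$$
S(e_{x,x'})=e_{x',x},\qquad
S(w_{p,p'})=(f_{\bar p'}/f_{\bar p})\,w_{\bar p',\bar p}.
$$
It is well defined, because it sends $\rho(x;p',r')$ to
$f_{\bar p'}f_{\bar r'}\lambda(\bar r',\bar p';x)$ and $\lambda(p,r;x')$ to
$(f_{\bar p}f_{\bar r})^{-1}\rho(x';\bar r,\bar p)$. It is bijective, because
\begin{equation} \label{eq:S2}
S^2(w_{p,p'})=\frac{f_p\,f_{\bar p'}}{f_{\bar p}\,f_{p'}}\,w_{p,p'}.
\end{equation}
In terms of $S$, the relations \eqref{eq:lambda} and \eqref{eq:rho} take the
forms
\begin{equation} \label{eq:antipode}
\sum_{s(p')=x'} w_{p,p'}S(w_{p',r})=\delta_{p,r}\,e_{s(p),x'},\qquad
\sum_{t(p')=x'} S(w_{p,p'})w_{p',r}=\delta_{p,r}\,e_{x',t(p)}.
\end{equation}

\subsection{The Hopf algebra $H(\Gamma)$ of a rooted graph} \label{sec:H}
Fix a type $c_0$. We say that a weighted graph is {\em rooted} if it has exactly
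one vertex of type $c_0$. This vertex is denoted by $o$. For rooted graphs put
$$
H(\Gamma,\Gamma')=e_{o,o}B(\Gamma,\Gamma')e_{o,o},\qquad
H(\Gamma)=H(\Gamma,\Gamma).
$$
The algebra $H(\Gamma,\Gamma')$ has the unit $e_{o,o}$, and it is spanned by the
$w_{\pi,\pi'}$ for closed paths $\pi$ and $\pi'$ at $o$. If a path in a rooted
graph has the same length as such a $\pi$, and one of its ends is $o$, then both
of its ends have type $c_0$. So it is closed as well. Consequently $\Delta$ and
$\varepsilon$ restrict to unital homomorphisms between these algebras, and to
$k$, with
$$
\Delta(w_{\pi,\pi''})=\sum_{\pi'}w_{\pi,\pi'}\otimes w_{\pi',\pi''},\qquad
\varepsilon(w_{\pi,\pi'})=\delta_{\pi,\pi'}.
$$
Here $\pi'$ runs over the closed paths at $o$ of the given length. These maps
are coassociative and counital. Applying \eqref{eq:antipode} repeatedly, always
to the two factors in the middle, we get
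$$
\sum_{\pi'}w_{\pi,\pi'}S(w_{\pi',\sigma})=\delta_{\pi,\sigma}1,\qquad
\sum_{\pi'}S(w_{\pi,\pi'})w_{\pi',\sigma}=\delta_{\pi,\sigma}1
$$
for closed paths $\pi,\sigma$ at $o$ in $\Gamma$ of equal length. These are the
axioms of a {\em cogroupoid} \cite{Bi14}, the notion dual to a {\em Hopf
category} of \cite{BCV}. In particular, {\em $H(\Gamma)$ is a Hopf algebra with
bijective antipode, for any rooted graph $\Gamma$}.

\subsection{A basis of $B(\Gamma,\Gamma')$} \label{sec:basis}
A {\em marking} of a weighted graph is a choice of an arrow $a_x$ with source
$x$ for every vertex $x$, such that $\bar a_x\neq a_y$ for all $x$ and $y$. A
path is {\em normal} if it contains no subpath $a_x\bar a_x$. If both $\Gamma$
and $\Gamma'$ are marked, we call $w_{\pi,\pi'}$ normal if $\pi$ and $\pi'$ are.

We use the Diamond Lemma of \cite{Ber78}, in its form for path algebras
\cite{Green}. It concerns a well-order of the paths which is compatible with
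concatenation, and a set of relations, each normalized so that its greatest
path has coefficient $1$. An {\em ambiguity} is a path $W$ in which the greatest
paths of two relations overlap, or one contains the other. It determines two
multiples of relations with greatest path $W$. Suppose that their difference is
always a linear combination of multiples of relations whose greatest paths are
smaller than $W$. Then the lemma says that the paths containing no greatest path
of a relation form a basis of the quotient.

Order the arrows of $\Gamma$ so that $a_x$ is the greatest arrow with source
$x$, for each $x$, and do the same in $\Gamma'$. Order the arrows $w_{p,p'}$
lexicographically by $(p,p')$. Order the paths first by length and then
lexicographically. The greatest paths of $\rho(x;p',r')$ and $\lambda(p,r;x')$
are then
$$
w_{a_x,p'}\,w_{\bar a_x,r'}\qquad \textrm{and} \qquad
w_{p,a_{x'}}\,w_{r,\bar a_{x'}},
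$$
respectively. Since $\bar a_x\neq a_y$, two relations of the same kind give no
ambiguity. This leaves three families, in which $a$ and $a'$ denote marked
arrows:
$$
w_{a,a'}w_{\bar a,\bar a'},\qquad
w_{a,p'}w_{\bar a,a'}w_{r,\bar a'},\qquad
w_{p,a'}w_{a,\bar a'}w_{\bar a,r'}.
$$
Put $x=s(a)$ and $x'=s(a')$ in each case. Corresponding to the three families,
the following identities hold in the path algebra.
\begin{align*}
\sum_{s(p')=x'} f_{\bar p'}^{-1}\,\rho(x;p',\bar p')
&=\sum_{s(p)=x} f_p\,\lambda(p,\bar p;x'),\\
\sum_{s(r')=x'} f_{\bar r'}^{-1}\,\rho(x;p',r')\,w_{r,\bar r'}
&=\sum_{s(p)=x} f_p\,w_{p,p'}\,\lambda(\bar p,r;x'),\\
\sum_{s(r)=x} f_r\,\lambda(p,r;x')\,w_{\bar r,r'}
&=\sum_{s(p')=x'} f_{\bar p'}^{-1}\,w_{p,p'}\,\rho(x;\bar p',r').
\end{align*}
Indeed, in each line the paths of maximal length form the same double sum on
both sides. In the first line, the remaining term on either side is
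$-d(c)e_{x,x'}$ by \eqref{eq:balance}, where $c$ is the common type of $x$ and
$x'$. In the second line it is $-w_{r,p'}$, and in the third line it is
$-w_{p,r'}$.

In each of the six sums, the summand indexed by the marked arrow has the
ambiguity as its greatest path, with coefficient $f_af_{\bar a'}^{-1}$. All other
summands have smaller greatest paths. So the hypothesis of the Diamond Lemma is
satisfied. We conclude that {\em for marked graphs $\Gamma$ and $\Gamma'$, the
normal paths form a basis of $B(\Gamma,\Gamma')$}.

\subsection{Ordered graphs and leading terms} \label{sec:ordered}
By an {\em ordered graph} we mean a marked graph with two further pieces of
data. One is an arrow $b_x\neq a_x$ with source $x$, for every vertex $x$. The
other is a map $\gamma$ from the arrows to an ordered group $G$, which we extend
multiplicatively to paths. They are subject to the following conditions.
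\begin{itemize}
\item[(O1)] $\gamma(p)>1$ for every arrow $p$.
\item[(O2)] $\gamma(a_x\bar a_x)=\gamma(b_x\bar b_x)$, and this element is
greater than $\gamma(p\bar p)$ for all other arrows $p$ with source $x$.
\item[(O3)] $\gamma$ is injective on the set of normal paths with any given
source.
\end{itemize}

For ordered graphs $\Gamma$ and $\Gamma'$ put
$$
\deg w_{\pi,\pi'}=(\gamma(\pi),\gamma'(\pi'))\in G\times G'.
$$
Consider a path $W=w_{\pi,\pi'}$ which is not normal.

Suppose first that $\pi$ contains $a_x\bar a_x$. Then \eqref{eq:rho} expresses
$W$ through paths which precede it in the well-order of Section \ref{sec:basis}.
One of them arises by replacing $a_x\bar a_x$ with $b_x\bar b_x$. It has the same
degree as $W$, and its coefficient $-f_{b_x}/f_{a_x}$ is non-zero. In each of the
others, $a_x\bar a_x$ is either replaced with another $p\bar p$ or deleted. So
the first component of the degree decreases, by (O2) or by (O1).

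Suppose next that $\pi'$ contains $a_{x'}\bar a_{x'}$. Then \eqref{eq:lambda}
again gives exactly one path of the same degree, with a non-zero coefficient. In
the other paths of the same length, the first component of the degree is
unchanged and the second one decreases. In the shorter path, if it occurs, a
subpath $p\bar p$ is deleted from $\pi$, so the first component decreases.

By induction along the well-order, every path $W$ therefore satisfies
\begin{equation} \label{eq:path}
W=cN+(\textrm{a linear combination of normal paths of degree}<\deg W)
\end{equation}
in $B(\Gamma,\Gamma')$. Here $c\in k^\times$, and $N$ is a normal path with
$\deg N=\deg W$. All paths that occur have the same ends as $W$.

If the graphs are also rooted, then the normal closed paths at $e_{o,o}$ form a
basis of $H(\Gamma,\Gamma')$. The degree is injective on this basis by (O3), and
\eqref{eq:path} implies \eqref{eq:leading}. So we have proved the following, for
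any rooted ordered graphs $\Gamma$ and $\Gamma'$.
\begin{itemize}
\item[{---}] {\em Every path is non-zero in $B(\Gamma,\Gamma')$.}
\item[{---}] {\em The algebra $H(\Gamma,\Gamma')$ is an absolute domain.}
\end{itemize}

\section{Quantum automorphism algebras as Hopf domains}

In this section
$$
M=M_{n_1}(k)\times \dots \times M_{n_m}(k).
$$
We label the rows of the $i^{\textrm{th}}$ block by a set $P_i$ with $n_i$
elements, and we let $P$ be the disjoint union of the $P_i$. So $M$ has a basis
of matrix units $\mathsf e_{p,r}$, where $p$ and $r$ lie in the same $P_i$. We
fix scalars $Q_p\in k^\times$, for $p\in P$, such that
\begin{equation} \label{eq:delta-form}
\sum_{p\in P_i}Q_p^{-1}\quad \textrm{does not depend on } i,
\end{equation}
and we define a functional on $M$ by $\psi(\mathsf e_{p,r})=\delta_{p,r}Q_p$. It
is a trace if $Q$ is constant on each $P_i$.

There are two basic examples of such traces. If all blocks have the same size,
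we can take $Q_p=1$ over any field. In characteristic zero, we can take
$Q_p=n_i$ for $p\in P_i$, with blocks of any sizes.

\subsection{Stars versus multi-matrix algebras} \label{sec:star}
Let there be two types $c_0\neq \bar c_0$. The {\em star} of $(M,\psi)$ has one
vertex $o$ of type $c_0$, and vertices $1,\dots,m$ of type $\bar c_0$. Each
$p\in P_i$ gives an arrow $p:o\to i$ and an arrow $\bar p:i\to o$, with
$$
f_p=Q_p,\qquad f_{\bar p}=1.
$$
By \eqref{eq:delta-form}, condition \eqref{eq:balance} holds for a suitable map
$d$. So the star is a rooted graph. We denote its Hopf algebra by $H(M,\psi)$.

A path starting at $e_{o,o}$ returns there at every second step. Hence the
corner of the path algebra at $e_{o,o}$ is the free algebra on the elements
$$
h^{pr}_{p'r'}=w_{p,p'}w_{\bar r,\bar r'},
$$
labelled by the pairs of matrix units $\mathsf e_{p,r}$ and $\mathsf e_{p',r'}$.
The corner of the ideal of relations is generated by the relations at $e_{o,o}$,
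together with the other relations multiplied by one arrow on each side. Written
out, these are
\begin{gather}
\sum_{p\in P}Q_p\,h^{pp}_{p'r'}=\delta_{p',r'}Q_{p'},\qquad
\sum_{p'\in P}h^{pr}_{p'p'}=\delta_{p,r}, \label{eq:unit}\\
\sum_{r}h^{pr}_{p'r'}\,h^{rv}_{u'v'}=\delta_{r',u'}\,h^{pv}_{p'v'},\qquad
\sum_{r'}Q_{r'}^{-1}\,h^{pr}_{p'r'}\,h^{uv}_{r'v'}
=\delta_{r,u}\,Q_r^{-1}\,h^{pv}_{p'v'}. \label{eq:mult}
\end{gather}
They say that the coaction
$\mathsf e_{p',r'}\mapsto \sum \mathsf e_{p,r}\otimes h^{pr}_{p'r'}$ preserves,
in this order, the functional $\psi$, the unit, the multiplication, and the
comultiplication of the Frobenius algebra $(M,\psi)$.

Thus {\em $H(M,\psi)$ is finitely presented, and it is the quantum automorphism
algebra of $(M,\psi)$} of \cite{Wang,Ban}. For an algebraic treatment of these
Hopf algebras we refer to \cite{Mro}.

\subsection{The antipode and the involution} \label{sec:compact}
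We recall some known properties of $H(M,\psi)$, which are easily read off from
the above description. By \eqref{eq:S2},
$$
S^2(h^{pr}_{p'r'})=\frac{Q_p\,Q_{r'}}{Q_r\,Q_{p'}}\,h^{pr}_{p'r'}.
$$
So $H(M,\psi)$ is involutory whenever $\psi$ is a trace.

Suppose that $k=\mathbb C$ and that all $Q_p$ are positive. The relations
\eqref{eq:unit} and \eqref{eq:mult} are preserved by the antilinear
anti-homomorphism given by $(h^{pr}_{p'r'})^*=h^{rp}_{r'p'}$, which makes
$H(M,\psi)$ a Hopf $*$-algebra. Since
$$
S(h^{pr}_{p'r'})=(Q_{r'}/Q_r)\,(h^{p'r'}_{pr})^*,
$$
the elements $(Q_r/Q_{r'})^{1/2}h^{pr}_{p'r'}$ form a unitary corepresentation
matrix. A Hopf $*$-algebra generated by the entries of such matrices is the Hopf
$*$-algebra of a compact quantum group, and in particular it is cosemisimple
\cite[Chapter 11]{KS}. It is said to be of {\em Kac type} if it is involutory.

Cosemisimplicity of a Hopf algebra is equivalent to the existence of a
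normalized integral, so it is unaffected by extensions of the base field.
Passing through $\mathbb Q$, we see that $H(M,\psi)$ is cosemisimple over any
field of characteristic zero if the $Q_p$ are positive rational numbers. This
covers both basic examples.

\subsection{Stars as ordered graphs} \label{sec:star-order}
Assume from now on that $n_i\geq 2$ for all $i$. Choose two different elements
$p_i,r_i\in P_i$ for each $i$, and put
$$
a_o=r_1,\qquad b_o=p_1,\qquad a_i=\bar p_i,\qquad b_i=\bar r_i.
$$
The reverses $\bar r_1$ and $p_i$ of the marked arrows are not marked, so this
is a marking. A path is normal if it contains neither $r_1\bar r_1$ nor any of
the $\bar p_ip_i$.

Call the four arrows $p_1,r_1,\bar p_1,\bar r_1$ {\em special}. Give them weight
$3$. Give weight $2$ to the arrows $p_i,r_i,\bar p_i,\bar r_i$ with $i>1$, and
weight $1$ to all the others.

Let $\Phi$ be the free group on the non-special arrows other than
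$p_2,\dots,p_m$. Let $\alpha$ and $\beta$ be a basis of $\mathbb Z^2$, written
multiplicatively. Define a map $\theta$ from the arrows to $\mathbb Z^2\ast\Phi$
by
$$
\theta(p_1)=\theta(\bar r_1)=\alpha,\qquad
\theta(r_1)=\theta(\bar p_1)=\beta,\qquad
\theta(p_i)=\bar p_i^{\,-1}\,\bar r_i\,r_i\quad (i>1),
$$
and by sending each remaining arrow to the corresponding generator of $\Phi$.
Finally, let
$$
G=\mathbb Z\times(\mathbb Z^2\ast \Phi),\qquad
\gamma(p)=(\textrm{weight of }p,\ \theta(p)).
$$

Condition (O1) holds since the weights are positive. The equalities in (O2)
follow from $\alpha\beta=\beta\alpha$ at the vertices $o$ and $1$, and from the
definition of $\theta(p_i)$ at the vertices $i>1$. The inequalities in (O2) hold
already for the weights.

To prove (O3), cut a normal path into maximal runs of special arrows and maximal
runs of non-special arrows.

In a special run, a letter $\beta$ followed by a letter $\alpha$ could only come
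from $r_1\bar r_1$ or from $\bar p_1p_1$. Both are excluded. So the letters of
the run spell a word $\alpha^j\beta^l$ with $j+l>0$. This word is determined by
its value in $\mathbb Z^2$, which is not $1$. The word and the source of the run
determine the run, because the two arrows with a given letter have different
sources.

In a non-special run, write down the words $\theta(p)$ one after the other. The
only negative letter is the first letter $\bar p_i^{\,-1}$ of $\theta(p_i)$. It
could cancel only against a preceding letter $\bar p_i$. The only word
$\theta(p)$ which ends in $\bar p_i$ is $\theta(\bar p_i)$, and $\bar p_ip_i$ is
excluded. So we obtain a non-empty reduced word in $\Phi$. The run is recovered
by reading this word from the left: a negative letter and the next two letters
stand for some $p_i$, and any other letter stands for itself.

Thus the images of the runs are precisely the syllables of the image of the path
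in the free product $\mathbb Z^2\ast\Phi$. By the uniqueness of normal forms in
a free product, this image and the source of the path determine the runs one by
one. So (O3) holds, and Section \ref{sec:ordered} gives the following.
\begin{itemize}
\item[{---}] {\em If $M$ has no $1\times 1$ block, then the Hopf algebra
$H(M,\psi)$ is an absolute domain.}
\end{itemize}
The assumption on the blocks cannot be omitted. For $M=k^m$ one obtains the
quantum permutation algebra of \cite{Wang}, which is generated by idempotents.

\subsection{Idempotent matrices} \label{sec:idempotents}
Fix a block $P_i$. For each $p'\in P$ consider the $n_i\times n_i$ matrix
$$
E_{p'}=\big(h^{pr}_{p'p'}\big)_{p,r\in P_i}
$$
over $H(M,\psi)$. The first relation in \eqref{eq:mult} and the second relation
in \eqref{eq:unit} give
$$
E_{p'}E_{r'}=\delta_{p',r'}E_{p'},\qquad \sum_{p'\in P}E_{p'}=1.
$$
The entries of $E_{p'}$ are paths, so they are non-zero by Section
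\ref{sec:ordered}. Hence the ring of $n_i\times n_i$ matrices over $H(M,\psi)$
contains $n_1+\dots+n_m$ non-zero orthogonal idempotents. Over a division ring,
it could contain at most $n_i$. Together with Section \ref{sec:star-order}, this
proves our main result.
\begin{itemize}
\item[{---}] {\em If $M$ has at least two blocks and no $1\times 1$ block, then
$H(M,\psi)$ is a Hopf domain which does not embed in any division ring.}
\end{itemize}
In particular, this applies to $M_2(k)\times M_2(k)$ with $Q_p=1$, over every
field.

For complex group algebras of torsion-free groups, embeddings in division rings
are often obtained from the {\em strong Atiyah conjecture}, which says that the
von Neumann ranks of all matrices are integers \cite{Lin,JL}. Let us compute
these ranks for our idempotents, when $k=\mathbb C$, $M=M_n(\mathbb C)^m$ and
$Q_p=1$. Let $\varphi$ be the Haar state. A permutation $\sigma$ of $P$ which
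permutes the blocks induces an automorphism
$w_{\pi,\pi'}\mapsto w_{\pi,\sigma\pi'}$ of the algebra $H(M,\psi)$. If $\chi$ is
its composite with $\varepsilon$, then this automorphism equals
$(\mathrm{id}\otimes\chi)\Delta$, so it preserves $\varphi$. Such permutations
act transitively on $P$. Therefore the $mn$ numbers
$(\mathrm{Tr}\otimes\varphi)(E_{p'})$ are equal, and their sum is $n$. So every
$E_{p'}$ has von Neumann rank $1/m$, although $H(M,\psi)$ is a domain.

\subsection{The wreath product with $\mathbb Z$} \label{sec:wreath}
Let $H=H(M_n(k)^m,\psi)$ with $m,n\geq 2$ and $Q_p=1$. Let $H^{\otimes\mathbb Z}$
be the directed union of the tensor products of copies of $H$ labelled by finite
subsets of $\mathbb Z$. The shift is a Hopf algebra automorphism of
$H^{\otimes\mathbb Z}$. So the skew Laurent polynomial ring
$$
H\wr \mathbb Z=H^{\otimes\mathbb Z}\rtimes\mathbb Z
$$
is a Hopf algebra, in which the generator $\tau$ of $\mathbb Z$ is grouplike. It
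is generated by one copy of $H$ and by $\tau^{\pm1}$. Hence it is finitely
generated and involutory. As in Section \ref{sec:compact}, it belongs to a
compact quantum group if $k=\mathbb C$, and it is cosemisimple in characteristic
zero. It is a domain, since $H^{\otimes\mathbb Z}$ is a domain by Section
\ref{sec:absolute}.

Take Kronecker products of the matrices of Section \ref{sec:idempotents}, with
entries in $j$ different copies of $H$. They are $(mn)^j$ non-zero orthogonal
idempotent matrices of size $n^j$. Suppose that $H\wr\mathbb Z$ is a subring of
a ring $R$ of finite right Goldie dimension $g$. The images of these idempotents
form a direct sum of non-zero submodules in the free right $R$-module of rank
$n^j$. Hence $(mn)^j\leq n^jg$ for all $j$, which is impossible. The same
argument works on the left. We arrive at the following.
\begin{itemize}
\item[{---}] {\em The finitely generated involutory Hopf domain $H\wr\mathbb Z$
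does not embed in any ring of finite left or right Goldie dimension. In
particular, it embeds neither in a matrix ring over a division ring nor in a
one-sided noetherian ring.}
\end{itemize}

\section{A Hopf domain with the comodules of $\mathcal O(GL_4)$}

So far we have used the construction only with $\Gamma=\Gamma'$. In this section
the two graphs are different.

A right {\em Galois object} of a Hopf algebra $A$ is a non-zero right
$A$-comodule algebra $T$ for which the map
$$
T\otimes T\to T\otimes A,\qquad t\otimes t'\mapsto tt'_{(0)}\otimes t'_{(1)}
$$
is bijective. We need two facts about them, in which $\Box$ denotes the cotensor
product.
\begin{itemize}
\item[{---}] By \cite{Ulb} (see also \cite{Bi14}), the Galois objects correspond
to the {\em fibre functors} on left $A$-comodules. These are the $k$-linear,
faithful, exact, colimit preserving, strong monoidal functors to vector spaces.
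The Galois object $T$ gives the functor $T\Box_A-$, and the functor $\Omega$
gives the Galois object $\Omega(A)$.
\item[{---}] By \cite[Theorem 3.5 and Section 5]{Sch}, the coinvariants of the
diagonal coaction on $T\otimes T$ form a subalgebra of $T\otimes T^{\mathrm{op}}$
which carries a Hopf algebra structure. Its category of comodules is monoidally
equivalent to that of $A$.
\end{itemize}

\subsection{Graphs with one vertex} \label{sec:bouquet}
Let there be a single type $c_0$, with $d(c_0)=-2$. For $n=2$ and $n=6$, let
$\Gamma_n$ have one vertex and arrows $1,\dots,n$, with $\bar\imath=n+1-i$. We
take the scalars
$$
(f_1,f_2)=(1,-1)\quad \textrm{for } \Gamma_2,\qquad
(f_1,\dots,f_6)=(1,1,1,-1,1,-1)\quad \textrm{for } \Gamma_6.
$$
Both satisfy \eqref{eq:balance}.

These graphs are rooted, and they can be ordered. Put $a_o=n$ and $b_o=1$, and
let $\Phi$ be free on $2,\dots,n-1$. In the group
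$\mathbb Z\times(\mathbb Z^2\ast\Phi)$ put $\gamma(1)=(2,\alpha)$,
$\gamma(n)=(2,\beta)$, and $\gamma(i)=(1,i)$ for the other arrows. Conditions
(O1) and (O2) are clear. In a normal path $n$ is never followed by $1$, so (O3)
follows from the normal form in the free product.

Let $E$ and $F$ be the antidiagonal matrices of sizes $2$ and $6$ with entry
$f_i$ in position $(i,\bar\imath)$. Put
$$
L=H(\Gamma_2),\qquad B=H(\Gamma_2,\Gamma_6),\qquad B'=H(\Gamma_6,\Gamma_2).
$$
The relations \eqref{eq:rho} and \eqref{eq:lambda} of $L$ say that its four
generators commute and have determinant $1$. So $L=\mathcal O(SL_2)$. Denote by
$w$ the $2\times 6$ matrix of generators of $B$, and by $w'$ the $6\times 2$
matrix of generators of $B'$. In $B$, relation \eqref{eq:rho} reads
\begin{equation} \label{eq:w}
w_{1i}w_{2j}-w_{2i}w_{1j}=F_{ij}.
\end{equation}
By \eqref{eq:antipode}, the matrix $w'$ is invertible, with inverse
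$(S(w_{lj}))$.

Both $B$ and $B'$ are absolute domains by Section \ref{sec:ordered}. Moreover,
$\Delta:B'\to B'\otimes L$ makes $B'$ a right Galois object of $L$. The inverse
of the Galois map is $b\otimes l\mapsto bS(l_{(1)})\otimes l_{(2)}$, where we use
$\Delta:L\to B\otimes B'$. This is the Galois object of \cite{Bi03}.

\subsection{The induced Galois object and its Hopf algebra} \label{sec:induced}
Let $A=\mathcal O(GL_4)$, with its matrix of coordinates $x=(x_{ij})$. Being a
central localization of a polynomial ring, it is an absolute domain. Restriction
to the copy of $SL_2$ in the upper left corner is a Hopf algebra map $A\to L$.
Corestriction along this map, followed by $B'\Box_L-$, is a fibre functor on
left $A$-comodules. Therefore the subalgebra
$$
T=B'\Box_LA\subseteq B'\otimes A
$$
is a right Galois object of $A$. Let $K\subseteq T\otimes T^{\mathrm{op}}$ be its
Hopf algebra of coinvariants. Related Hopf algebras, with non-classical
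dimensions, were obtained by gluing Hecke symmetries in \cite{Gur,MM}.

By construction, $K$ is a subalgebra of
$(B'\otimes A)\otimes(B'\otimes A)^{\mathrm{op}}$. So {\em $K$ is an absolute
domain, and its category of comodules is monoidally equivalent to that of
$\mathcal O(GL_4)$}.

\subsection{A matrix identity in $K$} \label{sec:identity}
Consider the invertible $8\times 4$ matrix
$$
X=\begin{pmatrix} w'&0\\ 0&1_2\end{pmatrix}x
$$
over $B'\otimes A$. The two algebra maps $B'\otimes A\to B'\otimes L\otimes A$
which define the cotensor product agree on $X$, hence also on $X^{-1}$. So the
entries of both matrices lie in $T$. The $A$-coaction multiplies $X$ by $x$ on
the right. It follows that the elements $\sum_l X_{il}\otimes (X^{-1})_{lj}$ are
coinvariant, so that they belong to $K$. Let $Y$ be the $2\times 6$ matrix formed
by those with $i=7,8$ and $j\leq 6$.

The map
$$
\iota:A\otimes B\to (B'\otimes A)\otimes(B'\otimes A)^{\mathrm{op}},\qquad
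a\otimes b\mapsto (1\otimes a_{(1)})\otimes (S(b)\otimes S(a_{(2)}))
$$
is an algebra homomorphism. It is injective, as one sees by applying the counit
to the last factor and using the bijectivity of $S:B\to B'$. The last two rows
of $X$ are the last two rows of $x$, and
$$
(X^{-1})_{lj}=S(w_{1j})\otimes S(x_{l1})+S(w_{2j})\otimes S(x_{l2})
\qquad (j\leq 6).
$$
Hence
$$
Y_{1j}=\iota(x_{31}\otimes w_{1j}+x_{32}\otimes w_{2j}),\qquad
Y_{2j}=\iota(x_{41}\otimes w_{1j}+x_{42}\otimes w_{2j}).
$$
Put $z=\iota((x_{31}x_{42}-x_{32}x_{41})\otimes 1)$. This element is non-zero,
and it commutes with the entries of $Y$. Since $A$ is commutative, \eqref{eq:w}
gives $Y_{1i}Y_{2j}-Y_{2i}Y_{1j}=F_{ij}z$. In particular $z\in K$, and in matrix
form
\begin{equation} \label{eq:factor}
Y^{\mathsf T}E\,Y=zF.
\end{equation}

Now take a ring homomorphism from $K$ to a left or right noetherian ring $R$. The
prime radical $J$ of $R$ is nilpotent, and $R/J$ embeds in a semisimple artinian
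ring $R'$ by Goldie's theorem \cite[Chapter 2]{MR}. Let $K$ act by left
multiplication on the right $R'$-module $R'$, which has finite length. For large
$j$, the element $z$ acts bijectively on the submodule $V=z^jR'$. The entries of
$Y$ preserve $V$, since they commute with $z$. By \eqref{eq:factor}, the
automorphism $zF$ of $V^6$ factors through $V^2$. Comparing lengths, we find
$V=0$. So the image of $z^j$ in $R$ lies in $J$, and the image of $z$ is
nilpotent. But $z$ is not nilpotent in the domain $K$. This completes the proof
of the following.
\begin{itemize}
\item[{---}] {\em Over any field, there is a Hopf domain whose category of
comodules is monoidally equivalent to that of $\mathcal O(GL_4)$, and which does
not embed in any left or right noetherian ring.}
\end{itemize}

\end{document}
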